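# Hardness of Weighted First-Order Model Counting for Transitivity and Triangles

Claude

*Autonomous unpublished manuscript*

## Abstract

Weighted first-order model counting (WFOMC) is the task of adding up the weights of the models that a fixed sentence has on $n$ elements. It takes time polynomial in $n$ for two-variable logic, even with a linear order. Hard sentences are known, but they are built around a simulation of a Turing machine. The status of the basic three-variable rules, above all transitivity, has remained open.

We prove that WFOMC for the transitivity rule alone is $\#\mathrm P_1$-hard. The same holds for every other sentence on the list of open problems of Beame, Van den Broeck, Gribkoff and Suciu. This yields a dichotomy for self-join-free conjunctive queries of arity at most two: such a query is either expressible with two variables or $\#\mathrm P_1$-hard.

In combinatorial terms, counting labeled partial orders or triangle-free graphs with $n$ points and $m$ pairs is $\#\mathrm P_1$-complete. The weights can also be removed at the price of a second size parameter. For instance, counting partial orders on $n$ points with $j$ minimal elements is $\#\mathrm P_1$-complete. The main idea is to store the machine in the base-$p$ digits of the domain size and of the number of true atoms.

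## 1 Introduction

Inference in Markov logic networks and in symmetric probabilistic databases reduces to WFOMC, and so does the exact enumeration of many combinatorial structures. A sentence is *domain-liftable* if its WFOMC can be computed in time polynomial in the domain size.

All sentences of the two-variable fragment $\mathbf{FO}^2$ are domain-liftable (Van den Broeck, 2011; Van den Broeck et al., 2014), also with counting quantifiers (Kuželka, 2021). Tóth et al. (2026) show that one relation may in addition be required to be a linear order, while two linear orders lead to $\#\mathrm P_1$-hardness. Since linear orders are transitive, one may hope that transitivity itself can be lifted. It expresses the rule that friends of friends are friends, and Kazemi et al. (2016) already described its liftability as a long-lasting open problem.

Beame et al. (2015) constructed a hard three-variable sentence. They also listed six short sentences whose complexity they left open, and conjectured that each is hard even without weights.

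| Name | Sentence |
|---|---|
| Transitivity | $\forall x,y,z: E(x,y)\land E(y,z)\to E(x,z)$ |
| Untyped triangle | $\exists x,y,z: R(x,y)\land R(y,z)\land R(z,x)$ |
| Typed triangle | $\exists x,y,z: R(x,y)\land S(y,z)\land T(z,x)$ |
| $\ell$-cycle, $\ell\ge3$ | $\exists x_1,\dots,x_\ell: R_1(x_1,x_2)\land\dots\land R_\ell(x_\ell,x_1)$ |
| Homophily | $\forall x,y,z: R(x,y)\land S(x,z)\to R(z,y)$ |
| Extension axiom | $\forall$ distinct $x_1,x_2,x_3\ \exists y: E(x_1,y)\land E(x_2,y)\land E(x_3,y)$ |

*Table 1: The open problems of Beame et al. (2015, Table 2).*

The usual hardness proofs need a predicate for each state or tile. Transitivity has a single predicate, and there is no input structure in which to place gadgets. We supply the missing predicates arithmetically. Modulo a prime $p$, a large domain behaves like a small colored domain, in which an element of color $s$ stands for $p^{3^s}$ original elements. The base-$p$ digits of the number of true atoms then reveal how many atoms join each pair of colors.

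### 1.1 Our Contributions

- First, **we prove that WFOMC for transitivity is $\#\mathrm P_1$-hard** (Theorem 2). As in Tóth et al. (2026), the oracle may be called with different weights. We also give one fixed real weight that suffices (Corollary 1). Thus transitivity is not domain-liftable unless $\#\mathrm P_1\subseteq\mathrm{FP}$.

- Second, **we prove that WFOMC is $\#\mathrm P_1$-hard for every sentence in Table 1** (Theorem 3).

- Third, **we show that $\mathbf{FO}^2$ is the exact tractability boundary for self-join-free conjunctive queries of arity at most two** (Theorem 4). Over sorted vocabularies, the dichotomy covers unions of conjunctive queries with self-joins.

- Last, **we prove hardness without any weights when a second size parameter is given** (Theorem 5). This covers transitivity with unary evidence, and the typed triangle with two domain sizes.

We do not settle the conjectures of Beame et al. in their strongest form, where there are no weights and $n$ is the only parameter.

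### 1.2 Related Work

Valiant (1979) introduced $\#\mathrm P_1$. Hard sentences were given by Beame et al. (2015), Kuusisto and Lutz (2018), Tóth et al. (2026) and Kuželka (2026). To our knowledge, all of them were designed for their hardness proofs. Our first step, from a machine to a tiling to a grid, follows the plan of Tóth et al. For asymmetric probabilistic databases, where the input can carry gadgets, Dalvi and Suciu (2012) proved a dichotomy.

Wilf (1982) proposed polynomial-time computability as a criterion for having a counting formula; see Pak (2018). No such formula is known for partial orders. Exact computations for small $n$ go through power sums of antichain counts (Erné and Stege, 1991), which we prove hard in Section 6.

Congruences for the numbers of finite orders and topologies go back to Borevich (1980), and for definable classes to Blatter and Specker (1984). Fixed points of $p$-groups have also been used for hardness of induced subgraph counting (Dörfler et al., 2022; Döring et al., 2024). We further borrow inclusion–exclusion Skolemization from Van den Broeck et al. (2014), and modulus amplification from Toda (1991) and Beigel and Tarui (1994).

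## 2 Background

### 2.1 WFOMC and Its Complexity

For a sentence $\Psi$ with relations $R_1,\dots,R_c$, define
$$F_\Psi(n;\mathbf w)=\sum_{\omega\models\Psi}\ \prod_{i=1}^c w_i^{|R_i^\omega|},$$
where $\omega$ ranges over the models on $[n]=\{1,\dots,n\}$. This is the WFOMC in which true atoms of $R_i$ have weight $w_i$ and false atoms have weight 1.

If there are $D$ ground atoms, the single evaluation at $w_i=2^{(D+1)^i}$ reveals all coefficients. Hence an oracle for WFOMC, with weights given in binary, is equivalent to an oracle for the polynomial $F_\Psi$. The polynomials of $\Psi$ and $\neg\Psi$ determine each other, so we count countermodels of existential sentences.

A function $f$ is in $\#\mathrm P_1$ if some nondeterministic polynomial-time machine has $f(n)$ accepting paths on input $1^n$. A problem is *$\#\mathrm P_1$-hard* if every such $f$ reduces to it, and *complete* if it also lies in $\#\mathrm P_1$. All reductions are deterministic polynomial-time Turing reductions. Sizes and cardinalities are given in unary, and two such inputs count as one through a pairing function.

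### 2.2 Counting Modulo Primes

Our polynomials have a fixed number of variables, polynomial degree, and coefficients of polynomial length. Products, exact quotients, and truncated roots and logarithms of series with constant term 1 therefore take polynomial time. We can also *select* the structures with prescribed exponents by discarding the other monomials.

By Chinese remaindering, an integer in $[0,2^B)$ can be recovered from its residues modulo any $B$ distinct primes. We obtain residues from the following standard fact.

**Lemma 1.** *Let a $p$-group act on a finite set, preserving a weight with values in $\mathbb Z[\mathbf w]$. Then the total weight is congruent modulo $p$ to the weight of the fixed points.*

*Proof.* Every other orbit has size divisible by $p$. ∎

## 3 Hardness of Colored Triangle-Free Graphs

We begin with an intermediate problem in which colors are available.

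**Definition 1 (Pattern).** For $\ell\ge3$, an *$\ell$-pattern* $\Pi$ is a finite graph whose vertices, called *colors*, are partitioned into *layers* $\Lambda_1,\dots,\Lambda_\ell$. Each edge joins two cyclically consecutive layers.

Given $\mathbf k=(k_s)$, take $k_s$ labeled vertices of each color $s$, and let $V_i$ be the set of vertices with colors in $\Lambda_i$. A *$\Pi$-graph* is a graph on these vertices in which adjacent vertices have adjacent colors. A *circuit* is a cycle $v_1\cdots v_\ell$ with $v_i\in V_i$. Put
$$Z_\Pi(\mathbf k;\mathbf x)=\sum_{G}\ \prod_{st\in E(\Pi)}x_{st}^{m_{st}(G)},$$
where $G$ ranges over the circuit-free $\Pi$-graphs and $m_{st}(G)$ counts the edges between colors $s$ and $t$. The problem $Z_\Pi$ is to compute this polynomial from $\mathbf k$.

For $\ell=3$, the circuits are exactly the triangles. A 3-pattern is *complete* if any two colors in different layers are adjacent. Any 3-pattern reduces to a complete one by setting variables to zero.

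A *demand* on a color $s$ is a set $T$ of colors. It is met if every vertex of color $s$ has a neighbor with color in $T$.

**Lemma 2.** *Fix an $\ell$-pattern $\Pi$ and a list of demands. The sum defining $Z_\Pi$, restricted to graphs meeting the demands, reduces to $Z_{\Pi'}$ for some $\ell$-pattern $\Pi'$.*

*Proof.* Use inclusion–exclusion. Each vertex of color $s$ chooses a set $J$ of its demands, contributes $(-1)^{|J|}$, and is forbidden to have neighbors with colors in $\bigcup J$. Let $\Pi'$ have the colors $(s,J)$. Join $(s,J)$ to $(t,J')$ when $st\in E(\Pi)$, $t\notin\bigcup J$ and $s\notin\bigcup J'$.

There are polynomially many refinements $\mathbf k'$ of $\mathbf k$. Sum $Z_{\Pi'}(\mathbf k')$ over them, with the signs and multinomial coefficients, and rename each variable after its original pair of colors. ∎

### 3.1 The Tiling Problem

A *tiling system* consists of a finite set $\mathcal T$ and relations $R_H,R_V\subseteq\mathcal T^2$. A *tiling* of the torus $\mathbb Z_L^2$ assigns tiles to positions so that the tiles at $(i,j),(i+1,j)$ satisfy $R_H$ and those at $(i,j),(i,j+1)$ satisfy $R_V$. We need this form of the usual tableau construction.

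**Lemma 3.** *For every $f\in\#\mathrm P_1$ there are a tiling system, sets $\mathcal T_{\rm row},\mathcal T_{\rm col},\mathcal T_{\rm in}\subseteq\mathcal T$, and a polynomial $L=L(n)$ whose values are positive multiples of 6, such that:*

1. *Tiles related by $R_H$ agree on membership in $\mathcal T_{\rm row}$. Tiles related by $R_V$ agree on membership in $\mathcal T_{\rm col}$.*
2. *$f(n)$ is the number of tilings of $\mathbb Z_L^2$ in which $\mathcal T_{\rm row}$ occupies exactly row 0, $\mathcal T_{\rm col}$ occupies exactly column 0, and $\mathcal T_{\rm in}$ occupies exactly $n$ positions.*

*Proof.* Take a one-tape machine for $f$. It starts on an end marker followed by $1^n$, never moves left of the marker, moves its head at every step, and halts on accepting. Choose $L-2$ larger than $n$ and the running time.

An ordinary tile shows the content of a tape cell before a step on its bottom side, and after the step on its top side. The content includes the state if the head is there. Its left and right sides are neutral, or carry a signal consisting of a state and a direction. Adjacent sides must agree. There are four kinds of ordinary tiles:

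- tiles that copy a cell without the head;
- tiles that execute a transition and send a signal;
- tiles that receive a signal and place the head;
- tiles that copy a cell with the head in the accepting state.

A row with neutral outer sides thus performs one move or repeats an accepting configuration.

Column 0 consists of a corner tile and wall tiles with neutral left and right sides. In row 0, the relation $R_H$ forces the corner to be followed by a start tile, input tiles and blank tiles, in that order. Their top sides spell the initial configuration. Below these tiles, that is, in row $L-1$, we allow exactly the ordinary tiles whose top side shows no nonaccepting state. The tilings in item 2 now correspond bijectively to accepting paths. ∎

### 3.2 Commuting Permutations

From now on in this section, the colors are the pairs $(z,t)\in\mathbb Z_6^2\times\mathcal T$. We call $z$ the *phase*.

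**Definition 2 (Commuting System).** A *commuting system* on a colored set is a pair of permutations $h,v$ with $hv=vh$, subject to the following rule. If $u$ has color $(z,t)$, then $h(u)$ has a color $(z+(1,0),t')$ with $(t,t')\in R_H$, and $v(u)$ has a color $(z+(0,1),t'')$ with $(t,t'')\in R_V$. Let $S(\mathbf k)$ count these systems on a fixed set with color multiplicities $\mathbf k$.

**Lemma 4.** *The function $f$ reduces to $S$.*

*Proof.* Let $S^\circ(\mathbf k)$ count the systems with a single orbit, and write $\mathbf k!=\prod_s k_s!$. The exponential formula gives
$$\sum_{\mathbf k}S^\circ(\mathbf k)\frac{\mathbf y^{\mathbf k}}{\mathbf k!}=\log\sum_{\mathbf k}S(\mathbf k)\frac{\mathbf y^{\mathbf k}}{\mathbf k!},$$
so $S^\circ$ reduces to $S$.

Let $\mathcal K$ consist of the vectors describing $L^2$ vertices such that:

- exactly $L$, $L$ and $n$ vertices have tiles in $\mathcal T_{\rm row}$, $\mathcal T_{\rm col}$ and $\mathcal T_{\rm in}$, respectively;
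- exactly one vertex $o$ has a tile in $\mathcal T_{\rm row}\cap\mathcal T_{\rm col}$, and its phase is $(0,0)$.

Consider a system with one orbit and $\mathbf k\in\mathcal K$. Let the $h$-cycle and the $v$-cycle of $o$ have lengths $a$ and $b$. The first carries row tiles and the second column tiles, so they meet only at $o$. Therefore $(i,j)\mapsto h^iv^j(o)$ is a bijection from $\mathbb Z_a\times\mathbb Z_b$ to the vertices.

The vertices with row tiles form a union of $h$-cycles. Each of these meets the $v$-cycle of $o$, and so contains $o$. Thus $a=L$, and likewise $b=L$. The system therefore describes a tiling counted in Lemma 3.

Conversely, such a tiling colors $\mathbb Z_L^2$, with phases given by the coordinates modulo 6. It determines a vector $\mathbf k\in\mathcal K$, and its $\mathbf k!$ color-preserving labelings give distinct systems. Hence $f(n)=\sum_{\mathbf k\in\mathcal K}S^\circ(\mathbf k)/\mathbf k!$. ∎

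### 3.3 Implementing Commutation by Forbidden Triangles

**Theorem 1.** *For every $f\in\#\mathrm P_1$ and every $\ell\ge3$, there is an $\ell$-pattern $\Pi$ such that $f$ reduces to $Z_\Pi$.*

*Proof.* First let $\ell=3$. Put $(z,t)$ in layer $z_1+z_2\bmod3$, and give it three kinds of edges:

- *horizontal* edges to $(z+(1,0),t')$ for $(t,t')\in R_H$;
- *vertical* edges to $(z+(0,1),t')$ for $(t,t')\in R_V$;
- *diagonal* edges to $(z+(1,1),t')$ for all $t'$.

We compute $S(\mathbf k)$. It is zero unless all 36 phases have the same number $\kappa$ of vertices. By Lemma 2, we may demand that each vertex have a neighbor in each of the four axis directions. Select the graphs with $72\kappa$ horizontal and vertical edges in total. Each vertex then has exactly one neighbor in each direction, so these edges define permutations $h,v$ obeying the color rule.

Three steps from $\pm(1,0),\pm(0,1),\pm(1,1)$ sum to zero modulo 6 only if they sum to zero in $\mathbb Z^2$. Every triangle therefore has the form $\{u,h(u),vh(u)\}$ or $\{u,v(u),hv(u)\}$. So the graph is triangle-free exactly when no $u$ is joined to $vh(u)$ or $hv(u)$.

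Each $u$ thus has at most $\kappa-1$ neighbors in direction $(1,1)$, and equality requires $hv(u)=vh(u)$. Select the graphs with $36\kappa(\kappa-1)$ diagonal edges. Then $h$ and $v$ commute, and they determine the diagonal edges. The selected graphs number $S(\mathbf k)$, and Lemma 4 applies.

For $\ell>3$, start with a 3-pattern. Replace each $s\in\Lambda_3$ by colors $s_3,\dots,s_\ell$ in layers $3,\dots,\ell$, each with $k_s$ vertices. Give $s_3$ the edges from $s$ to $\Lambda_2$, give $s_\ell$ those to $\Lambda_1$, and join $s_i$ to $s_{i+1}$.

Using demands and selecting $k_s$ edges, force a perfect matching between $s_i$ and $s_{i+1}$. After the matchings are contracted, circuits correspond to triangles. We obtain the original polynomial multiplied by $\prod_{s\in\Lambda_3}(k_s!)^{\ell-3}$. ∎

## 4 Hardness of Transitivity

### 4.1 Simulating Colors by Blocks

**Example 1.** The numbers of partial orders on four points with $0,1,\dots,6$ strict comparabilities are $1,12,36,56,54,36,24$. Modulo 3, their generating polynomial is $1+2w^3$. These terms describe the three orders on *two* objects: a single point and a block of three points. A comparability between the objects costs three pairs.

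In general, number the colors $1,\dots,r$, where $r$ is fixed. Given $\mathbf k$, put $K=\sum_s k_s$ and $e_s=3^s$, and take a prime $p>\max(K^2,3)$. Replace each vertex of color $s$ by a *block*, which is a copy of the cyclic group $\mathbb Z_{p^{e_s}}$. The new domain has size
$$n=\sum_s k_sp^{e_s}.$$
Let $\Gamma$ be the $p$-group that rotates the blocks independently. We use three facts.

- **(B1)** If $B\ne B'$ are blocks of colors $s,t$, then a $\Gamma$-invariant relation contains none or all of the $p^{e_s+e_t}$ pairs in $B\times B'$.
- **(B2)** Inside a block, such a relation has the form $\{(x,y):y-x\in U\}$ for some set $U$.
- **(B3)** The numbers $e_t$ and $e_s+e_t$, for $s\le t$, are pairwise distinct. Those with largest index $t$ lie in $[e_t,2e_t]$, and $2e_t<e_{t+1}$.

The counts that we recover have $O(K^2)$ bits, so the first $O(K^2)$ admissible primes suffice. For these primes, $n$ is polynomial in $K$.

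### 4.2 From Transitive Relations to Colored Orders

Let $P(\mathbf k;\mathbf x)$ count the partial orders on the colored set in which each color class is an antichain. For $s<t$, the variable $x_{st}$ marks comparable pairs with colors $s,t$, in either direction.

**Lemma 5.** *Computing $P$ reduces to counting transitive relations by their numbers of elements and pairs. The same holds with preorders or partial orders in place of transitive relations.*

*Proof.* By Lemma 1, the oracle gives the generating polynomial of the invariant transitive relations $E$ modulo $p$.

In a block of color $t$, the set $U$ of (B2) satisfies $U+U\subseteq U$. It is therefore empty or the unique subgroup of order $p^j$, for some $0\le j\le e_t$. In the second case the block contributes $p^{e_t+j}$ pairs.

By this and (B1), $|E|$ is a sum of powers of $p$, with at most one term for each ordered pair of blocks. Since $K^2<p$, there are no carries. The base-$p$ digit $c_d$ of $|E|$ is thus the number of terms equal to $p^d$. Replace each monomial $w^{\sum_d c_dp^d}$ by $\prod_d y_d^{c_d}$, and substitute
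$$y_d=\begin{cases}x_{st}&\text{if }d=e_s+e_t\text{ with }s<t,\\ 1&\text{if }d=e_t\text{ for some }t,\\ 0&\text{otherwise.}\end{cases}$$

Because $y_{2e_t}=0$, a surviving relation does not join two blocks of the same color, and is not full on any block. It cannot join two blocks in both directions, since transitivity would make it full on both. So it induces a strict partial order on the blocks, in which the color classes are antichains.

Conversely, such an order together with arbitrary transitive relations inside the blocks gives a transitive relation. By (B3), the interior of a block of color $t$ contributes
$$1+\sum_{j=0}^{e_t}y_{e_t+j}=2+\sum_{s<t}x_{st}.$$
We have therefore computed, modulo $p$,
$$P(\mathbf k;\mathbf x)\prod_t\Bigl(2+\sum_{s<t}x_{st}\Bigr)^{k_t}.$$
This polynomial does not depend on $p$. Recover it by Chinese remaindering and divide.

For preorders, $U$ is nonempty, so the 2 becomes 1. For partial orders, $U=\{0\}$ and there is no extra factor. ∎

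### 4.3 Orienting the Layers

The variables of $P$ do not record directions. We fix the directions using *anchors*, that is, additional vertices that each have a color of their own.

**Lemma 6.** *For every complete 3-pattern $\Pi$, the problem $Z_\Pi$ reduces to $P$.*

*Proof.* Add anchors $\alpha,\gamma$. Select the orders in which each $V_i$ is an antichain, $\alpha$ is comparable exactly with $V_1\cup\{\gamma\}$, and $\gamma$ is comparable exactly with $V_3\cup\{\alpha\}$. Reversal preserves all exponents, so after dividing by 2 we may assume $\gamma<\alpha$.

Let $a\in V_1$. If $\alpha<a$, then $\gamma<a$, which is excluded. Hence $a<\alpha$. No element of $V_2\cup V_3$ lies below $a$, because it would lie below $\alpha$. Dually, each $c\in V_3$ satisfies $\gamma<c$ and has no element of $V_1\cup V_2$ above it.

All comparabilities between layers thus point toward the larger index, $\alpha$ is maximal, and $\gamma$ is minimal. The only remaining condition imposed by transitivity is
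$$a<b\ \land\ b<c\ \to\ a<c\qquad(a\in V_1,\ b\in V_2,\ c\in V_3).$$
Complementing the relation between $V_1$ and $V_3$ gives a bijection with the triangle-free $\Pi$-graphs. On exponents, it replaces $m_{st}$ by $k_sk_t-m_{st}$ for $s\in\Lambda_1$ and $t\in\Lambda_3$. ∎

**Theorem 2.** *Given $n$ and $m$, counting the transitive relations on $[n]$ with $m$ pairs is $\#\mathrm P_1$-complete. The same holds for preorders and for partial orders. In particular, WFOMC for transitivity is $\#\mathrm P_1$-hard.*

*Proof.* For membership, guess the relation and check it. Hardness follows from Theorem 1 and Lemmas 5 and 6. ∎

One fixed weight is already enough. Put $a_j=2^{2^j}$ and $\theta=\sum_{j\ge0}2^{-a_j}$.

**Corollary 1.** *Computing $O(n^6)$ binary digits of the WFOMC of transitivity at the weight $\theta$ is $\#\mathrm P_1$-hard.*

*Proof.* Put $D=n^2$ and write the polynomial as $F(w)=\sum_{m\le D}c_mw^m$, where $\sum_m c_m\le2^D$. Let $a$ be the least $a_j$ with $a_j\ge D+3$, so that $a\le(D+3)^2$.

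The corresponding partial sum of $\theta$ is $u/2^a$ with $u$ odd. It differs from $\theta<1$ by at most $2^{1-a^2}$. Hence
$$|F(\theta)-F(u/2^a)|\le D\,2^{D+1-a^2}\le2^{-aD-2}.$$
An approximation of $F(\theta)$ within $2^{-aD-3}$ therefore determines the integer
$$2^{aD}F(u/2^a)=\sum_m c_mu^m2^{a(D-m)}.$$
Its residue modulo $2^a$ determines $c_D$. Subtract that term, divide by $2^a$, and repeat. ∎

## 5 Hardness of Triangles and Cycles

### 5.1 Sorted Sentences

We call a vocabulary *sorted* if it has arity at most two, every argument position has a sort, and each binary relation joins two different sorts. The input then specifies a size for every sort.

**Lemma 7.** *Let $\Psi$ be a sorted sentence without equality, and color the elements with a fixed number of colors. An oracle for $F_\Psi$ suffices to compute the refined polynomial with one variable for each relation and each multiset of argument colors. If relations share a weight in the oracle, they share these variables. If all sorts have the same color multiplicities, only queries with equal sort sizes are needed.*

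*Proof.* Replace all elements by blocks, with $p$ also exceeding the number of ground atoms on the original elements. The arguments of a binary atom always lie in different blocks. The invariant structures are thus exactly those obtained by replacing each element of a small structure by indistinguishable copies. This operation preserves the truth of sentences without equality.

By (B3), the base-$p$ digits of the exponents give the refined counts, and there are no carries. Apply Lemma 1 and Chinese remaindering. ∎

**Lemma 8.** *For every $\ell\ge3$, WFOMC for the $\ell$-cycle is $\#\mathrm P_1$-hard. For $\ell=3$, this holds even when the three relations have a common weight.*

*Proof.* Regard the variable $x_i$ as ranging over its own copy of the domain, which we call sort $i$. Given an $\ell$-pattern $\Pi$, put a copy of $V_1\cup\dots\cup V_\ell$ in every sort and apply Lemma 7. Allow $R_i$ only on the color pairs that are edges of $\Pi$ between $\Lambda_i$ and $\Lambda_{i+1}$.

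A tuple of $R_i$ then goes from $V_i$ to $V_{i+1}$, or in the reverse direction. A reverse tuple ends in $V_i$, whereas tuples of $R_{i+1}$ start in $V_{i+1}\cup V_{i+2}$. Since $\ell\ge3$, reverse tuples occur in no match of the sentence. The countermodels are therefore counted by
$$Z_\Pi(\mathbf k;\mathbf x)\prod_{st\in E(\Pi)}(1+x_{st})^{k_sk_t}.$$
Divide and apply Theorem 1.

For $\ell=3$ with a common weight, allow all edges of $\Pi$ in all three relations. Each allowed tuple joins different sorts and different layers, so it determines a unique bijection from sorts to layers. The three tuples of a triangle determine the same bijection. The six bijections thus give independent copies of the problem. We obtain $Z_\Pi^6$ and take the sixth root. ∎

### 5.2 Untyped Triangles

With a single sort, a block can contain a complicated triangle-free graph, and its edges can produce carries. We use anchors to keep the blocks empty, and an extra oracle call to deal with the largest anchor.

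**Lemma 9.** *For every complete 3-pattern $\Pi$, the problem $Z_\Pi$ reduces to counting triangle-free graphs by vertices and edges. It also reduces to counting loopless digraphs without directed triangles by vertices and arcs.*

*Proof.* We treat both cases together and refer to arcs as edges. Add anchors $\alpha_1,\alpha_2,\alpha_3$, with the three largest colors in this order, and pass to blocks. Call two blocks *linked* if they are joined, in both directions in the directed case. In an invariant triangle-free structure, a linked block has no internal edges.

*Reading the exponents.* Let $M_t$ count the edges whose larger end color is $t$. Since $p$ is odd, the rotations of a block act freely on the edges meeting it. Hence $p^{e_t}$ divides $M_t$. Also
$$M_1+\dots+M_t\le K^2p^{2e_t}<p^{e_{t+1}}.$$
The total number of edges therefore determines every $M_t$.

If the blocks of color $t$ have no internal edges, then $M_t=\sum_{s\le t}m_{st}p^{e_s+e_t}$, where $m_{st}<p$ counts the edges of the quotient between colors $s,t$. In that case $M_t$ determines these $m_{st}$.

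*The largest anchor.* Let the block $\alpha_3$ have size $p^e$. Define three generating polynomials of invariant triangle-free structures:

- $A(w)$ counts those in which $\alpha_3$ is linked to some block;
- $N(w)$ counts those in which $\alpha_3$ is linked to no block and has no internal edges;
- $g(w)$ counts those on the block $\alpha_3$ alone.

A triangle with exactly two vertices in $\alpha_3$ forces a link. So the oracle polynomial satisfies
$$F(n;w)\equiv A(w)+g(w)N(w)\pmod p.$$
Moreover, $g(w)\equiv F(p^e;w)$ is available from the oracle.

In every exponent of $A$ and $N$, the base-$p$ digit at position $e$ is zero. The exponents of $g$ are multiples of $p^e$. Thus the terms of $F(n;w)$ whose exponent has digit 1 at position $e$ sum to $g_1N$ modulo $p$, where $g_1$ is the corresponding part of $g$.

The coefficient of $w^{p^e}$ in $g_1$ counts the sets $U=\{c\}$ in the directed case and $U=\{c,-c\}$ in the undirected case, with $c\ne0$. All of these are triangle-free because $p>3$. Their number is $p^e-1$ or $(p^e-1)/2$, so $g_1\not\equiv0$. Division in $\mathbb F_p[w]$ gives $N$, and then $A$.

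*The other blocks.* In $A$, the exponents determine the edge counts between $\alpha_3$ and each color. Select the structures in which $\alpha_3$ is linked to all of $V_3\cup\{\alpha_1,\alpha_2\}$ and has no other edges.

Now $\alpha_1$ and $\alpha_2$ have no internal edges, so their counts can be read too. For $i=1,2$, require that $\alpha_i$ be linked to all of $V_i$ and have no other edges to smaller colors. Every block is now linked, so all $m_{st}$ can be read. Select the structures without edges inside any $V_i$.

The anchors have independent neighborhoods and lie in no triangle. In the undirected case we have obtained $Z_\Pi$ modulo $p$. In the directed case, a triangle uses only arcs from $V_i$ to $V_{i+1}$, or only arcs in the opposite direction. We then obtain $Z_\Pi^2$. Finish by Chinese remaindering and, if needed, a square root. ∎

**Theorem 3.** *WFOMC is $\#\mathrm P_1$-hard for every sentence in Table 1. Counting triangle-free graphs on $[n]$ with $m$ edges is $\#\mathrm P_1$-complete.*

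*Proof.* The digraphs in Lemma 9 are the countermodels of the untyped triangle. Theorems 1 and 2 and Lemmas 8 and 9 thus cover everything except homophily and the extension axiom. These two are treated in Appendices A and B. ∎

**Remark 1.** Soft rules are no easier. Consider the Markov logic network with the rules $E(x,y)$ and transitivity, whose multiplicative weights $u,v$ are part of the input. The coefficient of $v^{n^3}$ in its partition function is the polynomial of Theorem 2, so that partition function is $\#\mathrm P_1$-hard. By Theorem 3, so is the partition function of the edge–triangle exponential random graph model.

### 5.3 A Dichotomy for Conjunctive Queries

We consider Boolean queries without constants or equality. The *graph* of a conjunctive query joins two distinct variables when they occur in a common atom. The query is *self-join-free* if no relation occurs in it twice.

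We identify a conjunctive query with the structure formed by its atoms. Every union of conjunctive queries has an equivalent *minimal* form. In it, no disjunct maps homomorphically to another, and each disjunct is a core, meaning that all its endomorphisms are automorphisms.

**Theorem 4.** *Let $Q$ be a self-join-free conjunctive query of arity at most two over one domain, or a minimal union of conjunctive queries over a sorted vocabulary. If the graphs of all its disjuncts are forests, then $Q$ is expressible in $\mathbf{FO}^2$ and is domain-liftable. Otherwise its WFOMC is $\#\mathrm P_1$-hard.*

*Proof.* A tree-shaped query can be written from the root downward by alternating two variable names. The fragment $\mathbf{FO}^2$ is domain-liftable, and sorts can be expressed by unary predicates of prescribed cardinalities (Kuželka, 2021).

Now suppose that a disjunct $\mathfrak A$ has a cycle $a_1\cdots a_\ell$ in its graph. Choose one atom on each edge of the cycle. In the self-join-free case, select the structures in which all other relations are full. Up to transposing relations, this leaves the $\ell$-cycle, and Lemma 8 applies.

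In the sorted case, we use the standard argument with cores. Take an $\ell$-pattern $\Pi$, replace each $a_i$ by $V_i$, and keep the other elements of $\mathfrak A$ as anchors. Let $\pi$ be the projection back to $\mathfrak A$. By Lemma 7, we can select the structures $\mathfrak D$ that consist of:

- any $\Pi$-graph, placed over the chosen atoms;
- all tuples lying over the other atoms of $\mathfrak A$.

Since $\pi:\mathfrak D\to\mathfrak A$ is a homomorphism, no other disjunct holds in $\mathfrak D$.

If $\varphi:\mathfrak A\to\mathfrak D$ is a homomorphism, then $\pi\varphi$ is an automorphism. The homomorphism $\varphi(\pi\varphi)^{-1}$ sends each $a_i$ into $V_i$, and so yields a circuit. Conversely, a circuit yields a homomorphism. The selected countermodels are therefore counted by $Z_\Pi$, and Theorem 1 applies. ∎

## 6 Hardness without Weights

Weights gave us access to the number of true atoms. We now recover that information from unweighted counts, by working modulo two different primes.

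Let $\mathcal G_k$ be one of the following families:

- the partial orders on $[k]$, each viewed through its comparability graph;
- the bipartite graphs on two fixed sides of size $k$.

Define
$$I(G;\lambda)=\sum_{J\text{ independent in }G}\lambda^{|J|},\qquad M(k,b;\lambda)=\sum_{G\in\mathcal G_k}I(G;\lambda)^b.$$
Let $M_m(k,b;\lambda)$ be the same sum over the members with $m$ edges.

### 6.1 Recovering Residues from Power Sums

**Lemma 10.** *Let $z_1,\dots,z_N$ be integers in $[0,2^B]$, where $N\le2^B$. Let $\mu$ be a power of a prime $p$, and let $0\le\rho<\mu$. Given an oracle for the power sums of the $z_i$, we can compute*
$$\sum_{i:\ z_i\equiv\rho\ (\mathrm{mod}\ \mu)}z_i^b$$
*in time polynomial in $B,b,\mu$, querying only polynomially bounded exponents.*

*Proof.* By Lucas' theorem, for integers $z\ge0$ the polynomial
$$\chi(z)=\binom{z-\rho+\mu-1}{\mu-1}$$
is 1 modulo $p$ if $z\equiv\rho\pmod\mu$, and 0 modulo $p$ otherwise. The map $y\mapsto3y^2-2y^3$ turns a congruence to 0 or 1 modulo $d$ into the same congruence modulo $d^2$.

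Apply this map $j$ times to $\chi$, where $j$ is least with $2^j>B(b+1)$. The resulting polynomial $\chi_j$ has degree at most $\mu3^j$ and rational coefficients of polynomial length. So $\sum_i z_i^b\chi_j(z_i)$ can be computed from the power sums. It is congruent modulo $p^{2^j}$ to the desired sum, which is smaller than this modulus. ∎

### 6.2 Recovering the Weights

**Lemma 11.** *Computing the polynomial $M(k,b;\lambda)$ reduces to computing the numbers $M(k',b';1)$.*

*Proof.* Choose $B>k^2+2kb$, and larger than a suitable absolute constant. The polynomial has degree below $B$ and coefficients below $2^B$. For an odd prime $p$, put
$$N_p(k,\lambda,\rho)=\bigl|\{G\in\mathcal G_k:I(G;\lambda)\equiv\rho\pmod p\}\bigr|.$$
Lemma 10 computes these integers exactly when $\lambda=1$.

Let $q$ be a prime, and replace each vertex by a block of size $q$. The members of $\mathcal G_{kq}$ invariant under all block rotations are those obtained from some $G\in\mathcal G_k$ by replacing each vertex by $q$ nonadjacent copies. Such a member has $I(G;2^q-1)$ independent sets. Lemma 1 gives
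$$N_p(kq,1,\rho)\equiv N_p(k,2^q-1,\rho)\pmod q.\tag{1}$$

Let $d$ be the order of 2 modulo $p$. The integer on the right of (1) depends on $q$ only through $q\bmod d$. Given $B$ primes $q$ in one residue class modulo $d$, we can therefore recover it exactly. We then know
$$M(k,b;\lambda)\equiv\sum_{\rho=0}^{p-1}\rho^bN_p(k,\lambda,\rho)\pmod p\qquad\text{at }\lambda=2^q-1.$$
Different classes give different values of $\lambda$ modulo $p$. So $B$ such classes let us interpolate the polynomial modulo $p$.

It remains to find enough small primes. A prime with $d\le B^2$ divides $\prod_{i\le B^2}(2^i-1)<2^{B^4}$, so there are at most $B^4$ of them. By Chebyshev's bound, there are at least $B$ odd primes $p<B^5$ with $d>B^2$.

Fix such a $p$. Each class modulo $d$ contains at most $2B^5$ positive integers up to $B^7$. If fewer than $B$ classes contained at least $B$ primes up to $B^7$, then the number of primes up to $B^7$ would be at most
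$$B\cdot2B^5+dB\le3B^6.$$
This contradicts Chebyshev's bound. All the required primes can thus be found by exhaustive search. Chinese remaindering over the $B$ primes $p$ completes the reduction. ∎

**Lemma 12.** *Computing $M_m(k,b;\lambda)$ reduces to computing the polynomials $M(k,b';\lambda)$.*

*Proof.* Let $\nu\in\{k,2k\}$ be the number of vertices, and choose a prime $p>\nu^2$. If $G$ has $m$ edges and $\lambda\equiv p\pmod{p^3}$, then
$$I(G;\lambda)\equiv1+\nu p+\left(\binom\nu2-m\right)p^2\pmod{p^3}.$$
This residue determines $m$. Lemma 10 with $\mu=p^3$ therefore evaluates $M_m$ at $\lambda=p+jp^3$ for $0\le j\le\nu b$. Interpolate. ∎

**Theorem 5.** *The following unweighted counting problems are $\#\mathrm P_1$-complete.*

1. *Given $n,j$, count the partial orders on $[n]$ with exactly $j$ minimal elements.*
2. *Given $k,b$, count the models on $[k+b]$ of transitivity together with $\forall x,y:U(y)\to\neg E(x,y)$, where $U$ is a prescribed set of $b$ elements.*
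3. *Given $k,b$, count the triangle-free tripartite graphs with fixed parts of sizes $k,b,k$.*

*Proof.* Membership is immediate.

For item 1, use the family of partial orders. A finite order has equally many antichains and up-sets. Hence $M(k,b;1)$ counts the orders on $[k+b]$ in which $b$ specified elements are minimal, since each of them chooses an up-set of the remaining order. If $O(n,j)$ is the count in item 1, then
$$\binom{k+b}{b}M(k,b;1)=\sum_j\binom jb O(k+b,j).$$
Lemmas 11 and 12 now give $M_m(k,0;\lambda)$. This is the number of orders on $[k]$ with $m$ strict comparabilities, which is hard by Theorem 2.

For item 2, a transitive relation on $[k]$ is specified by a partition into classes of mutually related elements, a partial order on the classes, and a choice of loops on the singleton classes. Each element of $U$ chooses an up-set of that order. The count is therefore
$$\sum_{i\le k}c(k,i)M(i,b;1),\qquad c(k,i)=\sum_j\binom kj\left\{{k-j\atop i-j}\right\},$$
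where the braces denote Stirling numbers of the second kind. Since $c(k,k)=2^k$, this triangular system determines $M(k,b;1)$, and we continue as in item 1.

For item 3, use the bipartite family. The count is $M(k,b;1)$, because each of the $b$ middle vertices chooses an independent set as its neighborhood. Lemmas 11 and 12 give $\sum_m w^mM_m(n,n;w)$. This counts the countermodels of the typed triangle with a common weight $w$, which is hard by Lemma 8. ∎

## 7 Conclusion

We have shown that the standard short three-variable sentences already have $\#\mathrm P_1$-hard WFOMC. In particular, the linear order axiom cannot be relaxed to a partial order or to transitivity without losing domain-liftability, unless $\#\mathrm P_1\subseteq\mathrm{FP}$.

Tóth et al. (2026) ask whether decidability of finite satisfiability can be converted into domain-liftability. Transitivity is an obstacle to any such conversion. Finite satisfiability of $\mathbf{FO}^2$ with one transitive relation is decidable (Pratt-Hartmann, 2018), yet weighted counting is hard even when the two-variable part is trivial.

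Two questions remain. The first is whether the plain number of partial orders, topologies or triangle-free graphs on $n$ points is hard to compute. The second is how Theorem 4 extends to higher arities and to unsorted queries with self-joins.

## Appendix A: Hardness of Homophily

Give $x,z$ one sort and $y$ another. Although $S$ joins a sort to itself, the conclusion of Lemma 7 still holds. An invariant $R$ is constant on blocks, so pairs of $S$ inside a block impose no constraint. In a block of size $p^e$, they contribute
$$(1+w_S^{p^e})^{p^e}\equiv1+w_S^{p^{2e}}\pmod p.$$
This is exactly the contribution of an optional loop on the original element.

Let $\Pi$ be a complete 3-pattern. Put a copy of $V_1\cup V_2\cup V_3$ and an anchor $\alpha$ in both sorts. Make the following selection on unordered pairs of colors:

- $S$ is unrestricted between $\Lambda_1$ and $\Lambda_3$, and empty elsewhere;
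- $R$ is unrestricted between $\Lambda_2$ and $\Lambda_1\cup\Lambda_3$, full between $\alpha$ and $\Lambda_3$, and empty elsewhere.

For $a\in V_1$ and $c\in V_3$, the atom $R(c,\alpha)$ is true and $R(a,\alpha)$ is false. Homophily therefore excludes $S(c,a)$. Its remaining instances are
$$R(a,b)\land S(a,c)\to R(c,b)\qquad(a\in V_1,\ b\in V_2,\ c\in V_3).$$
The allowed atoms of $R$ with first argument in $V_2$ are unconstrained. They contribute a known product of factors $(1+x_{st})^{k_sk_t}$, which we divide out. Complementing $R$ on $V_3\times V_2$ then gives $Z_\Pi$, and Theorem 1 applies. ∎

## Appendix B: Hardness of the Extension Axiom

View $E$ as a matrix, with rows and columns as two sorts. A column *covers* a set of rows if all of them have a true entry in it. For $n\ge3$, the axiom says that every set of at most three rows is covered. This can be stated without equality, so Lemma 7 applies.

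Let $\Pi$ be a complete 3-pattern. Put a copy of $V_1\cup V_2\cup V_3$ and anchors $\alpha,\beta_0,\beta_1,\beta_3$ in both sorts. Make the following selection on unordered pairs of colors:

- pairs between $\Lambda_2$ and $\Lambda_1\cup\Lambda_3$ are unrestricted;
- pairs within $\Lambda_1\cup\Lambda_3\cup\{\alpha\}$, including pairs of equal colors, are empty;
- pairs between $\beta_0$ and $\alpha$, between $\beta_1$ and $\Lambda_1$, and between $\beta_3$ and $\Lambda_3$ are empty;
- all other pairs are full.

The three columns $\beta_i$ cover all triples except those of the form $\{a,c,\alpha\}$ with $a\in V_1$ and $c\in V_3$. Such a triple is covered exactly when a column in $V_2$ covers $\{a,c\}$. The unrestricted entries in the rows $V_2$ are irrelevant, and we divide out their known contribution.

Apply inclusion–exclusion over sets $H\subseteq V_1\times V_3$ of uncovered pairs. Requiring all pairs in $H$ to be uncovered says that $H$ and the entries in the columns $V_2$ form a triangle-free $\Pi$-graph. We have thus computed $Z_\Pi^-$, the specialization of $Z_\Pi$ at $x_{st}=-1$ for all $s\in\Lambda_1$ and $t\in\Lambda_3$.

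It remains to restore these variables. For each such pair $s,t$, add to $\Lambda_2$ a color adjacent only to $s$ and $t$, with $j_{st}$ vertices. Demand that each new vertex have a neighbor of each of the two colors, and select $2j_{st}$ edges at the new color. The construction in Lemma 2 splits only the new colors. All edges missing from the resulting pattern meet $\Lambda_2$, so we can delete them by setting available variables to zero. Hence the specialization $Z^-$ of a larger complete pattern suffices for this computation.

Each new vertex now chooses a nonadjacent pair with colors $s,t$. An original graph $G$ therefore receives, besides its remaining variables, the factor
$$\prod_{s\in\Lambda_1,\ t\in\Lambda_3}(-1)^{m_{st}(G)}\bigl(k_sk_t-m_{st}(G)\bigr)^{j_{st}}.$$
Let each $j_{st}$ range over $0,\dots,k_sk_t$, with $0^0=1$. Up to signs, the resulting linear system is a tensor product of invertible Vandermonde matrices, and it has polynomial size. Solving it separates the values $m_{st}(G)$ and recovers $Z_\Pi$. Theorem 1 completes the proof. ∎
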